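\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\BE}{\mathbb{E}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Id}{\mathrm{I}_d}
\newcommand{\LL}{\mathrm{L}^2}
\newcommand{\vertk}{\stackrel{\mathcal D}{\longrightarrow}}
\newcommand{\bewend}{\hspace*{2mm}\rule{3mm}{3mm}}

\begin{document}

\begin{center}
{\LARGE\sc A short proof of the limit theorem for the moment generating function test of multinormality\\}
\vspace*{0.5cm}
Claude. Autonomous unpublished manuscript
\end{center}

{\small\noindent {\bf Abstract.} Henze and Jim\'enez-Gamero showed that, under normality, the empirical moment generating function process of the scaled residuals has a Gaussian limit in the $L^2$-space with weight $\exp(-\beta\|t\|^2)$, for each $\beta>2$. We give a short, self-contained proof of this theorem. A change of variables removes the scaled residuals exactly. What remains is a sum of i.i.d.\ terms and one explicit function of the sample mean and the sample covariance matrix. By a separate argument, we also prove the companion theorem for GARCH residuals.

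\medskip
\noindent AMS 2000 classification numbers: 62H15, 62G20.}

\section{Introduction}\label{sec_intro}

Tests for normality built on the empirical moment generating function are the subject of Zghoul (2010), Henze and Jim\'enez-Gamero (2019), Henze et al.\ (2019), Henze and Koch (2020) and Henze and Visagie (2020). They are surveyed in Ebner and Henze (2020). For recent work on the limit laws of their characteristic function counterparts, see Ebner et al.\ (2026) and Gkoumas et al.\ (2026).

The main result of Henze and Jim\'enez-Gamero (2019), henceforth HJG, is a limit theorem under the hypothesis of multinormality (Theorem 3.1 of the arXiv version, whose numbering we follow). Our aim is to give a simpler proof of that theorem, with the same assumptions and the same conclusion.

To fix notation, let $X_1,X_2,\ldots$ be independent and identically distributed (i.i.d.) random column vectors in $\RR^d$. The hypothesis is
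\[
H_0:\ X_1 \text{ has the law } \mathrm{N}_d(\mu,\Sigma) \text{ for some } \mu\in\RR^d \text{ and some positive definite } \Sigma .
\]
Put $\overline X_n=n^{-1}\sum_{j=1}^nX_j$ and $S_n=n^{-1}\sum_{j=1}^n(X_j-\overline X_n)(X_j-\overline X_n)^\top$. We take $n\ge d+1$, so that under $H_0$ the matrix $S_n$ is almost surely invertible and the scaled residuals
\[
Y_{n,j}=S_n^{-1/2}(X_j-\overline X_n),\qquad j=1,\ldots,n,
\]
are defined. All square roots of matrices are the symmetric positive definite ones, $\Id$ is the unit matrix, and $\|\cdot\|$ is the Euclidean norm for vectors and the spectral norm for matrices. With $m(t)=\exp(\|t\|^2/2)$ and $w_\beta(t)=\exp(-\beta\|t\|^2)$, the test rejects $H_0$ for large values of
\begin{equation}\label{defwn}
T_{n,\beta}=\int_{\RR^d}W_n(t)^2\,w_\beta(t)\dd t,\qquad
W_n(t)=\sqrt n\Big(\frac1n\sum_{j=1}^n\e^{t^\top Y_{n,j}}-m(t)\Big).
\end{equation}

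The existing proofs that $W_n$ converges expand each of the $n$ terms $\exp(t^\top Y_{n,j})$ around $\exp(t^\top X_j)$. The linear part then requires an expansion of $S_n^{-1/2}$ and laws of large numbers for its coefficients. The remainder is the hard part, since the exponential function is unbounded. For $d=1$, Henze and Koch (2020) bound it by means of explicit Gaussian integrals, extreme value theory and moment conditions for double sums. For general $d$, HJG import the expansion from display (10.5) and Propositions 10.3 and 10.4 of Henze et al.\ (2019), and Henze and Visagie (2020) follow the same scheme for a related process. Henze and Koch also note that the theory of de Wet and Randles (1987) applies to $T_{n,\beta}$, but under stronger conditions on $\beta$.

We do not expand these terms at all. Up to a random change of the argument and a random exponential factor, $W_n$ equals the difference between the empirical moment generating function of the i.i.d.\ data and that of the fitted normal law. The limit of this difference is easy to find. The change of argument and the factor are harmless, provided that this limit is first obtained for a weight $w_\gamma$ with $2<\gamma<\beta$.

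The ingredients have precedents. That standardization acts on an empirical transform through its argument is familiar for characteristic functions, see Murota and Takeuchi (1981) and Cs\"org\H{o} (1986). Removing a random change of argument by a continuity theorem is the device of Billingsley (1968, Section 17). The summands $Z_j$ below, and the use of the Hilbert space central limit theorem, are as in Henze and Koch (2020) and HJG. Our contribution is to carry out the change of argument between two weighted spaces, which makes the remainder estimates described above unnecessary.

Section \ref{sec_change} contains the one lemma that we need, and Section \ref{sec_iid} states and proves the theorem. Section \ref{sec_garch}, which is independent of that proof, treats the GARCH analogue. Section \ref{sec_concl} concludes.

\section{A change of variables}\label{sec_change}

For $\gamma>0$, let $\LL_\gamma$ be the separable Hilbert space $\LL(\RR^d,w_\gamma(t)\dd t)$, with norm $\|\cdot\|_\gamma$. If $\gamma<\beta$, then $\|f\|_\beta\le\|f\|_\gamma$. For a nonsingular matrix $A$, a vector $b$ and a function $f$ on $\RR^d$, define
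\[
\Psi(A,b,f)(t)=\e^{-b^\top At}f(At),\qquad t\in\RR^d .
\]

\begin{lem}\label{lem}
Let $0<\gamma<\beta$. If $A_n\to\Id$, $b_n\to0$ and $f_n\to f$ in $\LL_\gamma$, then $\Psi(A_n,b_n,f_n)\to f$ in $\LL_\beta$.
\end{lem}

\noindent{\sc Proof}. Write $\Psi_ng=\Psi(A_n,b_n,g)$ and $\tau=(\beta-\gamma)/2$. We have $-2b_n^\top u\le\tau\|u\|^2+\|b_n\|^2/\tau$ and, once $n$ is large, $\beta\|A_n^{-1}u\|^2\ge(\gamma+\tau)\|u\|^2$ for all $u$. For large $n$ and all $g\in\LL_\gamma$, the substitution $u=A_nt$ therefore gives
\[
\|\Psi_ng\|_\beta^2=\frac1{|\det A_n|}\int_{\RR^d}g(u)^2\,\e^{-2b_n^\top u-\beta\|A_n^{-1}u\|^2}\dd u
\le\frac{\e^{\|b_n\|^2/\tau}}{|\det A_n|}\,\|g\|_\gamma^2\le4\|g\|_\gamma^2 .
\]
If $g$ is bounded and continuous, then $\Psi_ng\to g$ pointwise, and $|\Psi_ng(t)|\le\e^{\|t\|}\sup|g|$ for large $n$. By dominated convergence, $\|\Psi_ng-g\|_\beta\to0$. Hence
\[
\|\Psi_nf_n-f\|_\beta\le2\|f_n-g\|_\gamma+\|\Psi_ng-g\|_\beta+\|g-f\|_\gamma\ \longrightarrow\ 3\|f-g\|_\gamma .
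\]
Such functions $g$ are dense in $\LL_\gamma$, so the bound can be made arbitrarily small. \bewend

\section{The limit under normality for i.i.d.\ data}\label{sec_iid}

The process $W_n$ in (\ref{defwn}) is a random element of $\LL_\beta$ whenever $\beta>1$. The symbol $\vertk$ denotes convergence in distribution as $n\to\infty$.

\begin{thm}[HJG, Theorem 3.1]\label{mainthm}
If $H_0$ holds and $\beta>2$, then $W_n\vertk W$ in $\LL_\beta$, where $W$ is a centred Gaussian element with covariance kernel
\[
C(s,t)=m(s)\,m(t)\Big(\e^{s^\top t}-1-s^\top t-\frac{(s^\top t)^2}{2}\Big),\qquad s,t\in\RR^d .
\]
\end{thm}

Since $T_{n,\beta}=\|W_n\|_\beta^2$, the limit law of the test statistic follows at once.

\begin{cor}
If $H_0$ holds and $\beta>2$, then $T_{n,\beta}\vertk\|W\|_\beta^2$.
\end{cor}

\begin{rem}
The range of $\beta$ cannot be enlarged. A Gaussian element of $\LL_\beta$ with kernel $C$ must satisfy $\int C(t,t)w_\beta(t)\dd t=\BE\|W\|_\beta^2<\infty$, whereas $C(t,t)\sim\exp(2\|t\|^2)$ as $\|t\|\to\infty$.
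\end{rem}

Besides Slutsky's lemma, the proof uses two textbook results.
\begin{itemize}
\item {\em Central limit theorem} (Bosq, 2000, Theorem 2.7). If $Z_1,Z_2,\ldots$ are i.i.d.\ centred elements of a separable Hilbert space with $\BE\|Z_1\|^2<\infty$, then $n^{-1/2}\sum_{j=1}^nZ_j$ converges in distribution to a centred Gaussian element with the covariance of $Z_1$.
\item {\em Continuous mapping theorem} (van der Vaart, 1998, Theorem 18.11). Let $\zeta_n\vertk\zeta$ in a metric space, and let $\Psi$ be a map into another metric space such that $\Psi(\zeta_n)$ and $\Psi(\zeta)$ are well-defined random elements. If $\Psi$ is continuous at each value of $\zeta$, then $\Psi(\zeta_n)\vertk\Psi(\zeta)$.
\end{itemize}

\noindent{\sc Proof} of Theorem \ref{mainthm}. Fix $\gamma\in(2,\beta)$. The vectors $\xi_j=\Sigma^{-1/2}(X_j-\mu)$ are i.i.d.\ with law $\mathrm N_d(0,\Id)$. Let $\overline\xi_n$ be their sample mean and $V_n=\Sigma^{-1/2}S_n\Sigma^{-1/2}$ their sample covariance matrix, and put
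\[
G_n(u)=\sqrt n\Big(\frac1n\sum_{j=1}^n\e^{u^\top\xi_j}-\exp\big(u^\top\overline\xi_n+\tfrac12u^\top V_nu\big)\Big),\qquad u\in\RR^d .
\]
The matrix $A_n=\Sigma^{1/2}S_n^{-1/2}$ satisfies $t^\top Y_{n,j}=(A_nt)^\top(\xi_j-\overline\xi_n)$ and $A_n^\top V_nA_n=\Id$. Inserting $u=A_nt$, we obtain the exact identity
\begin{equation}\label{identity}
W_n=\Psi(A_n,\overline\xi_n,G_n).
\end{equation}
We compare $G_n$ with the normalized sum of the i.i.d.\ functions
\[
Z_j(u)=\e^{u^\top\xi_j}-m(u)\Big(1+u^\top\xi_j+\frac{(u^\top\xi_j)^2-\|u\|^2}{2}\Big).
\]

\noindent\underline{(a) The limit of the sum.} Expand $\exp(xt^\top\xi_1)/m(xt)=\sum_{k\ge0}x^kP_k(t)$ in powers of $x\in\RR$, so that $P_0=1$ and $Z_1=m\sum_{k\ge3}P_k$. The absolute series is bounded by the square integrable variable $\exp(|xt^\top\xi_1|)\,m(xt)$, so we may take expectations term by term. Comparing coefficients in
\[
\BE\bigg[\frac{\e^{xs^\top\xi_1}}{m(xs)}\,\frac{\e^{yt^\top\xi_1}}{m(yt)}\bigg]=\e^{xy\,s^\top t}
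\]
gives the usual Hermite relations: $\BE[P_k(s)P_\ell(t)]$ equals $(s^\top t)^k/k!$ if $k=\ell$, and $0$ otherwise. Thus $\BE Z_1(t)=0$ and $\BE[Z_1(s)Z_1(t)]=C(s,t)$. Since $C(t,t)\le\exp(2\|t\|^2)$ and $\gamma>2$, we have $\BE\|Z_1\|_\gamma^2<\infty$. The central limit theorem yields
\begin{equation}\label{clt}
\frac1{\sqrt n}\sum_{j=1}^nZ_j\vertk W\quad\text{in }\LL_\gamma ,
\end{equation}
where $W$ is centred Gaussian with kernel $C$. As $\LL_\gamma$ embeds continuously in $\LL_\beta$, $W$ is also a centred Gaussian element of $\LL_\beta$, with the same kernel.

\medskip
\noindent\underline{(b) The limit of $G_n$.} Put $Q_n(u)=u^\top\overline\xi_n+\frac12u^\top(V_n-\Id)u$, so that the second term in $G_n$ is $m\,\e^{Q_n}$. From $n^{-1}\sum_j(u^\top\xi_j)^2=u^\top V_nu+(u^\top\overline\xi_n)^2$ we get
\begin{equation}\label{diff}
\frac1{\sqrt n}\sum_{j=1}^nZ_j(u)-G_n(u)=\sqrt n\,m(u)\Big(\e^{Q_n(u)}-1-Q_n(u)-\tfrac12(u^\top\overline\xi_n)^2\Big).
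\end{equation}
By the central limit theorem, $\delta_n=\|\overline\xi_n\|+\|V_n-\Id\|$ is $O_\PP(n^{-1/2})$. In particular, the event $E_n=\{\delta_n\le1\}$ has probability tending to one. With $\kappa(u)=(1+\|u\|^2)/2$, both $|Q_n(u)|$ and $|u^\top\overline\xi_n|$ are at most $\delta_n\kappa(u)$, and $m\le\e^\kappa$. Since $|\e^x-1-x|\le\frac12x^2\e^{|x|}$, the modulus of (\ref{diff}) is bounded on $E_n$ by
\[
\sqrt n\,\delta_n^2\;\kappa(u)^2\,\e^{2\kappa(u)} .
\]
Here $\sqrt n\,\delta_n^2=o_\PP(1)$, and the non-random function $\kappa^2\e^{2\kappa}$ lies in $\LL_\gamma$ because $\gamma>2$. Together with (\ref{clt}), this shows that $\mathbf 1_{E_n}G_n\vertk W$ in $\LL_\gamma$.

\medskip
\noindent\underline{(c) The limit of $W_n$.} By the law of large numbers, $A_n\to\Id$ and $\overline\xi_n\to0$ almost surely. Slutsky's lemma gives $(A_n,\overline\xi_n,\mathbf 1_{E_n}G_n)\vertk(\Id,0,W)$ in $\RR^{d\times d}\times\RR^d\times\LL_\gamma$. By Lemma \ref{lem}, $\Psi$ is continuous, as a map into $\LL_\beta$, at each point $(\Id,0,f)$. Hence (\ref{identity}) and the continuous mapping theorem yield
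\[
\mathbf 1_{E_n}W_n=\Psi(A_n,\overline\xi_n,\mathbf 1_{E_n}G_n)\vertk\Psi(\Id,0,W)=W\quad\text{in }\LL_\beta .
\]
Since $\PP(E_n)\to1$, the theorem follows. \bewend

\section{The limit under normality for GARCH residuals}\label{sec_garch}

HJG also give a version of the theorem for the model
\[
X_j=\Sigma_j^{1/2}(\theta_0)\,\varepsilon_j,\qquad \Sigma_j(\theta)=\Sigma(\theta;X_{j-1},X_{j-2},\ldots),\qquad j\in\mathbb Z .
\]
Here $\theta_0\in\Theta\subseteq\RR^v$, the innovations $\varepsilon_j$ are i.i.d., $(X_j)$ is strictly stationary, and $X_j$ is measurable with respect to $\sigma(\varepsilon_i,\,i\le j)$. Let $\widetilde\Sigma_j(\theta)$ be $\Sigma_j(\theta)$ with starting values in place of the unobserved $X_0,X_{-1},\ldots$ Given an estimator $\widehat\theta_n$, define $W_n^G$ as in (\ref{defwn}), with the residuals $\widetilde\varepsilon_{n,j}=\widetilde\Sigma_j^{-1/2}(\widehat\theta_n)X_j$ in place of the $Y_{n,j}$. These residuals are not a common affine image of the innovations, so (\ref{identity}) has no analogue and we do expand the summands. One inequality suffices for the remainder.

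With $\partial_k=\partial/\partial\theta_k$, put $B_{jk}=\Sigma_j^{-1/2}\partial_k\Sigma_j^{1/2}$ and $B_{jk\ell}=\Sigma_j^{-1/2}\partial_k\partial_\ell\Sigma_j^{1/2}$. We assume the following, for some constants $c>0$ and $\varrho\in(0,1)$.
\begin{enumerate}\itemsep=0pt
\item[(A.1)] $\sqrt n(\widehat\theta_n-\theta_0)=n^{-1/2}\sum_{j=1}^nL_j+o_\PP(1)$, where $L_j=h(\varepsilon_{j-1},\varepsilon_{j-2},\ldots)\,g(\varepsilon_j)$, the matrix $h$ and the vector $g$ are square integrable, and $\BE g(\varepsilon_1)=0$.
\item[(A.2)] $\|\Sigma_j^{-1/2}(\theta)\|\le c$ and $\|\widetilde\Sigma_j^{-1/2}(\theta)\|\le c$ for all $\theta\in\Theta$, almost surely.
\item[(A.3)] $\|\Sigma_j^{1/2}(\theta)-\widetilde\Sigma_j^{1/2}(\theta)\|\le c\varrho^j$ for all $\theta\in\Theta$.
\item[(A.4)] $\BE\|X_1\|^\varsigma<\infty$ for some $\varsigma\in(0,1]$.
\item[(A.5)] $\theta\mapsto\Sigma_j^{1/2}(\theta)$ is twice continuously differentiable.
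\item[(A.6)] For some ball $\mathcal V$ around $\theta_0$ and exponents with $1/p+1/r=2/q+1/r=1/2$, the suprema over $\theta\in\mathcal V$ of $\|B_{jk\ell}(\theta)\|^p$, $\|B_{jk}(\theta)\|^q$ and $\|\Sigma_j^{1/2}(\theta_0)\Sigma_j^{-1/2}(\theta)\|^r$ are integrable for all $k,\ell$.
\end{enumerate}
These are the conditions of HJG, with (A.1) and (A.4) slightly relaxed. In (A.6), HJG print sums over $k$ and $\ell$ inside the norms. We read the condition term by term, as their proofs do and as the definition of $\mu_k$ below requires.

\begin{thm}[HJG, Theorem 5.1]\label{thmG}
Let $\varepsilon_1$ have the law $\mathrm N_d(0,\Id)$, let $\beta>2$, and assume {\rm(A.1)--(A.6)}. Put $\mu_k=\BE B_{1k}(\theta_0)$, $a(t)=(t^\top\mu_1t,\ldots,t^\top\mu_vt)^\top$ and
\[
U_j(t)=\e^{t^\top\varepsilon_j}-m(t)-m(t)\,a(t)^\top L_j .
\]
Then $W_n^G\vertk W_G$ in $\LL_\beta$, where $W_G$ is centred Gaussian with kernel $\BE[U_1(s)U_1(t)]$.
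\end{thm}

\noindent{\sc Proof}. Since $\varepsilon_j=\Sigma_j^{-1/2}(\theta_0)X_j$, the sequence $(X_j,\varepsilon_j)$ is stationary. So $X_j$ is one and the same function of $\varepsilon_j,\varepsilon_{j-1},\ldots$ for every $j$, and the sequence is ergodic. Moreover, $\varepsilon_j$ is independent of $\Sigma_j(\cdot)$. The $L_j$ are centred and uncorrelated, whence $\widehat\theta_n-\theta_0=O_\PP(n^{-1/2})$.

\medskip
\noindent\underline{(a) The residuals.} For $\varepsilon_j(\theta)=\Sigma_j^{-1/2}(\theta)\Sigma_j^{1/2}(\theta_0)\varepsilon_j$ we have
\[
\partial_k\varepsilon_j(\theta)=-B_{jk}\,\varepsilon_j(\theta),\qquad
\partial_k\partial_\ell\varepsilon_j(\theta)=(B_{jk}B_{j\ell}+B_{j\ell}B_{jk}-B_{jk\ell})\,\varepsilon_j(\theta).
\]
By (A.6) and H\"older's inequality, $D_j=\sup_{\theta\in\mathcal V}\sum_{k,\ell}\|\partial_k\partial_\ell\varepsilon_j(\theta)\|$ is integrable. By (A.2) and (A.3), the vector
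\[
\widetilde\varepsilon_{n,j}-\varepsilon_j(\widehat\theta_n)=\big[\widetilde\Sigma_j^{-1/2}(\Sigma_j^{1/2}-\widetilde\Sigma_j^{1/2})\Sigma_j^{-1/2}\big](\widehat\theta_n)\,X_j
\]
has norm at most $c^3\varrho^j\|X_j\|$. These bounds are almost surely summable, since by (A.4) the $\varsigma$-th power of their sum has a finite mean. Write
\[
\Delta_{n,j}=\widetilde\varepsilon_{n,j}-\varepsilon_j=\lambda_{n,j}+\eta_{n,j},\qquad
\lambda_{n,j}=-\sum_{k=1}^v(\widehat\theta_{nk}-\theta_{0k})B_{jk}(\theta_0)\varepsilon_j .
\]
If $\widehat\theta_n\in\mathcal V$, Taylor's theorem gives $\|\eta_{n,j}\|\le\|\widehat\theta_n-\theta_0\|^2D_j+c^3\varrho^j\|X_j\|$. Thus $\sum_j\|\eta_{n,j}\|=O_\PP(1)$. Also $\sum_j\|\lambda_{n,j}\|^2=O_\PP(1)$, because $B_{jk}(\theta_0)\varepsilon_j$ is square integrable. Consequently,
\[
K_n=\sum_{j=1}^n\big(\|\Delta_{n,j}\|^2+\|\eta_{n,j}\|\big)=O_\PP(1).
\]
(For the analogous bound on $\sum_j\|\Delta_{n,j}\|^2$ in the i.i.d.\ case, see Ebner and Henze, 2020, Proposition 1.)

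\medskip
\noindent\underline{(b) The remainder.} Fix $K\ge1$. On $\{K_n\le K\}$ we have $\|\Delta_{n,j}\|\le K$, and so
\[
\big|\e^{t^\top\Delta_{n,j}}-1-t^\top\lambda_{n,j}\big|\le\e^{(K+1)\|t\|}\big(\|\Delta_{n,j}\|^2+\|\eta_{n,j}\|\big).
\]
Let $F_j$ be the $\LL_\beta$-norm of $t\mapsto\exp(t^\top\varepsilon_j+(K+1)\|t\|)$. On the same event, the function
\[
R_n(t)=\frac1{\sqrt n}\sum_{j=1}^n\e^{t^\top\varepsilon_j}\big(\e^{t^\top\Delta_{n,j}}-1-t^\top\lambda_{n,j}\big)
\]
satisfies $\|R_n\|_\beta\le Kn^{-1/2}\max_{j\le n}F_j$. Since $\beta>2$, Fubini's theorem gives $\BE F_1^2<\infty$. Hence $\PP(\max_{j\le n}F_j>x\sqrt n)\le n\PP(F_1^2>x^2n)\to0$ for each $x>0$. As $K$ is arbitrary and $K_n=O_\PP(1)$, we conclude that $\|R_n\|_\beta=o_\PP(1)$.

\medskip
\noindent\underline{(c) The linear part.} By the definition of $R_n$,
\[
W_n^G(t)=\frac1{\sqrt n}\sum_{j=1}^n\big(\e^{t^\top\varepsilon_j}-m(t)\big)
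-\sum_{k=1}^v\sqrt n(\widehat\theta_{nk}-\theta_{0k})\,\frac1n\sum_{j=1}^nt^\top B_{jk}(\theta_0)\varepsilon_j\,\e^{t^\top\varepsilon_j}+R_n(t).
\]
The terms of the inner average have mean $m(t)\,t^\top\mu_kt$ and second moment at most a constant times $\|t\|^2(d+4\|t\|^2)\exp(2\|t\|^2)$, which is integrable against $w_\beta$. By the mean ergodic theorem, applied for each $t$, and dominated convergence, the average tends to its mean in $\LL_\beta$, in probability. Now (A.1) gives $W_n^G=n^{-1/2}\sum_{j=1}^nU_j+o_\PP(1)$ in $\LL_\beta$.

The $U_j$ are stationary ergodic martingale differences with $\BE\|U_1\|_\beta^2<\infty$. In particular, a centred Gaussian element $W_G$ with the covariance of $U_1$ exists. Let $\Pi_N$ be the projection onto the first $N$ vectors of an orthonormal basis of $\LL_\beta$. Real, square integrable, stationary ergodic martingale differences obey the central limit theorem (Billingsley, 1961), so the Cram\'er--Wold device gives $n^{-1/2}\sum_j\Pi_NU_j\vertk\Pi_NW_G$. By orthogonality, for every $n$,
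\[
\BE\Big\|\frac1{\sqrt n}\sum_{j=1}^n(U_j-\Pi_NU_j)\Big\|_\beta^2=\BE\|U_1-\Pi_NU_1\|_\beta^2=\BE\|W_G-\Pi_NW_G\|_\beta^2 ,
\]
and this tends to $0$ as $N\to\infty$. Therefore $n^{-1/2}\sum_jU_j\vertk W_G$. \bewend

\section{Conclusions}\label{sec_concl}

We have proved the limit theorem of HJG for every dimension, every non-degenerate normal law and every $\beta>2$. In the i.i.d.\ case, the proof consists of the identity (\ref{identity}), a continuity lemma and the central limit theorem. The only remainder, (\ref{diff}), depends on the data solely through the sample mean and the sample covariance matrix. Hence no sample maxima, double sums or function-valued laws of large numbers occur, and of $S_n^{-1/2}$ we use only its consistency. The proof also needs no preliminary reduction to $\Sigma=\Id$. This is convenient because the process $W_n$, unlike the statistic $T_{n,\beta}$, is affine invariant only up to a random orthogonal transformation of its argument.

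\section*{References}
{\small
\begin{list}{}{\leftmargin=1.5em \itemindent=-1.5em \itemsep=0pt}
\item Billingsley, P. (1961). The Lindeberg--L\'evy theorem for martingales. {\em Proc.\ Amer.\ Math.\ Soc.} 12, 788--792.
\item Billingsley, P. (1968). {\em Convergence of Probability Measures}. Wiley, New York.
\item Bosq, D. (2000). {\em Linear Processes in Function Spaces}. Springer, New York.
\item Cs\"org\H{o}, S. (1986). Testing for normality in arbitrary dimension. {\em Ann.\ Statist.} 14, 708--723.
\item de Wet, T. and Randles, R.H. (1987). On the effect of substituting parameter estimators in limiting $\chi^2$ $U$ and $V$ statistics. {\em Ann.\ Statist.} 15.
\item Ebner, B., Edelmann, D., Henze, N., Ouimet, F. and Richards, D. (2026). Spectral analysis of Gaussian integral operators arising in BHEP tests. arXiv:2609.28464.
\item Ebner, B. and Henze, N. (2020). Tests for multivariate normality -- a critical review with emphasis on weighted $L^2$-statistics. {\em TEST} 29. arXiv:2004.07332.
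\item Gkoumas, N., Papadatos, N. and Trevezas, S. (2026). Hermite spectra and kernel factorization for Gaussian-weighted tests of normality. arXiv:2609.14395.
\item Henze, N. and Jim\'enez-Gamero, M.D. (2019). A new class of tests for multinormality with i.i.d.\ and GARCH data based on the empirical moment generating function. {\em TEST} 28. arXiv:1711.07199.
\item Henze, N., Jim\'enez-Gamero, M.D. and Meintanis, S.G. (2019). Characterizations of multinormality and corresponding tests of fit, including for GARCH models. {\em Econometric Theory} 35. arXiv:1706.03029.
\item Henze, N. and Koch, S. (2020). On a test of normality based on the empirical moment generating function. {\em Statist.\ Papers} 61. arXiv:1612.08586.
\item Henze, N. and Visagie, J. (2020). Testing for normality in any dimension based on a partial differential equation involving the moment generating function. {\em Ann.\ Inst.\ Statist.\ Math.} 72. arXiv:1901.03986.
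\item Murota, K. and Takeuchi, K. (1981). The studentized empirical characteristic function and its application to test for the shape of distribution. {\em Biometrika} 68, 55--65.
\item van der Vaart, A.W. (1998). {\em Asymptotic Statistics}. Cambridge University Press.
\item Zghoul, A.A. (2010). A goodness of fit test for normality based on the empirical moment generating function. {\em Comm.\ Statist.\ Simulation Comput.} 39, 1292--1304.
\end{list}}

\end{document}
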